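\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{repthm}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Isom}{\operatorname{Isom}}

\title{Isospectral Sol 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all isospectral pairs among the closed 3-manifolds which are locally isometric to a left-invariant metric on $\Sol$. Two such manifolds have the same Laplace spectrum if and only if they are isometric, or are torus bundles built on the same lattice with monodromies $A$ and $-A$. Within this class, therefore, every orientable torus bundle has exactly one isospectral partner, which is not homeomorphic to it, and a torus semi-bundle has none. We also show that the spectrum on 1-forms separates the orientable pairs, whereas the non-orientable pairs are isospectral on forms of every degree.
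\end{abstract}
\tableofcontents

\section{Introduction}

By a \textit{Sol manifold} we mean a closed connected Riemannian 3-manifold whose universal cover is the group $\Sol=\R^2\rtimes\R$ with some left-invariant metric. Such a manifold is either a torus bundle over $S^1$ with hyperbolic monodromy, or a torus semi-bundle, \textit{i.e.} a union of two twisted interval bundles over the Klein bottle. Once the metric on $\Sol$ is fixed, a torus bundle is described by a lattice $L\subset\R^2$ and a diagonal matrix $A$ preserving it, and we denote it by $M_{L,A}$. Two closed manifolds are \textit{isospectral} if their Laplacians on functions have the same eigenvalues, counted with multiplicity.

For several of the 3-dimensional geometries the isospectral pairs are known. There are none among spherical space forms, by Ikeda \cite{Ike}, among Heisenberg manifolds, by Gordon and Wilson \cite{GW1}, or among quotients of $S^2\times\R$, by Lin, Schmidt and Sutton \cite{LSS}. Among flat 3-manifolds, Doyle and Rossetti \cite{DR} found one pair, and Rossetti and Conway \cite{RC} proved that up to scale it is the only one. Hyperbolic examples go back to Vign\'eras \cite{Vig}.

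Less is known for $\Sol$. Bolsinov, Dullin and Veselov \cite{BDV} described the spectrum of those torus bundles whose monodromy has positive eigenvalues, in terms of modified Mathieu operators and binary quadratic forms. Lin, Schmidt and Sutton \cite{LSS} asked to what extent 3-dimensional geometric structures are encoded in the spectrum, and proved that isospectral Sol manifolds are \textit{locally} isometric. To our knowledge the global problem has remained open. In this paper we solve it.

\begin{repthm}{main}
Two Sol manifolds are isospectral if and only if they are isometric, or they are isometric to torus bundles $M_{L,A}$ and $M_{L,-A}$ defined using the same left-invariant metric on $\Sol$.
\end{repthm}

In contrast with the flat case, this gives infinitely many topologically distinct pairs. Their finer properties depend on orientability.

\begin{repthm}{twins}
The torus bundles $M_{L,A}$ and $M_{L,-A}$ are isospectral. Moreover:
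\begin{enumerate}[label=\roman*)]
\item If $\det A=1$, they are neither homeomorphic nor isospectral on 1-forms.
\item If $\det A=-1$, they are isospectral on $p$-forms for every $p$. They are isometric if $A$ is conjugate to $-A^{-1}$ in $GL(L)$, and otherwise they are not homeomorphic.
\end{enumerate}
\end{repthm}

Theorem \ref{twins} is proved in Section \ref{sec bundles} by taking a Fourier expansion on the fibres and grouping the frequencies into orbits of the monodromy. This decomposition is used in \cite{BDV} (see also Brezin \cite{Bre}), and is given for an arbitrary monodromy by Holt \cite[Section 5]{Hol}.

Most of the work lies in showing that there are no other pairs. The spectrum is a union of the spectra of infinitely many Mathieu operators, and we have no control over coincidences between their eigenvalues. We therefore pass to the wave trace. In Section \ref{sec geod} we show that the corresponding coincidences between lengths of closed geodesics are rare. In Section \ref{sec inverse} we deduce that the spectrum determines the representation numbers of a binary quadratic form attached to $L$, apart from $O(U^{2/3})$ of the first $U$ of them. This is enough to recover $L$. For a semi-bundle, the gluing is then read off from the singularities of half-integer order.

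Throughout, we compare Sol manifolds with one another. We do not decide whether a Sol manifold can be isospectral to a manifold outside this class.

\section{Preliminary results}\label{sec prelim}

In this section we fix coordinates and attach to each Sol manifold the invariants which we will later recover from its spectrum. The structure theory is standard (see \cite{Sco}), but we need it in a precise form.

For $0\le\beta<1$, let $X_\beta$ be $\R^2\times\R$, with coordinates $z=(x,y)$ and $t$, and with the metric for which
\begin{equation}\label{metric}
|\xi\,dx+\eta\,dy+\tau\,dt|^2=e^{2t}\xi^2+2\beta\xi\eta+e^{-2t}\eta^2+\tau^2 .
\end{equation}
Up to scale, every left-invariant metric on $\Sol$ has this form. To see this, take $\partial_t$ orthogonal to the nilradical $\R^2$, and take the coordinate axes along the eigenlines of its adjoint action. Thurston's metric is the case $\beta=0$. The volume form is $(1-\beta^2)^{-1/2}dx\,dy\,dt$. We write
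$$N(z)=xy,\qquad s(z)=\tfrac12\log|x/y|,\qquad
\nu(z)=\begin{cases}N(z)&\text{if }\beta\neq0,\\ |N(z)|&\text{if }\beta=0.\end{cases}$$

Let $H\subset GL_2(\R)$ be the group preserving $\nu$. Its elements have the form
$$(x,y)\mapsto(\pm e^{c}x,\pm e^{-c}y)\qquad\text{or}\qquad(x,y)\mapsto(\pm e^{c}y,\pm e^{-c}x),$$
where the two signs must agree if $\beta\ne0$. We let these act on the $t$-line by $t\mapsto t+c$ and $t\mapsto c-t$ respectively, so that $s(Bz)=B\cdot s(z)$. Note that $H$ preserves area and is transitive on each non-zero level set of $\nu$. Since $\Sol$ is unimodular and completely solvable, any isometry fixing the identity is an automorphism \cite{GW2}. An orthogonal automorphism sends $\partial_t$ to $\pm\partial_t$ and preserves or exchanges the two axes, and so
$$\Isom(X_\beta)=\R^2\rtimes H .$$

Now let $M=\Gamma\backslash X_\beta$ be a closed manifold. A lattice in $\Sol$ meets the nilradical in a lattice \cite[Chapter III]{Rag}, so $L=\Gamma\cap\R^2$ is a lattice in $\R^2$. We denote its covolume by $|L|$. The group $\bar\Gamma=\Gamma/L\subset H$ of linear parts preserves $L$. It is therefore discrete, and it acts properly and cocompactly on the $t$-line. Let $T$ be the length of a fundamental interval for this action.

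\begin{lem}\label{structure}
With this notation the following hold.
\begin{enumerate}[label=\roman*)]
\item $N$ does not vanish on $L\setminus\{0\}$, and the only matrices $\diag(\pm1,\pm1)$ preserving $L$ are $\pm I$.
\item $\bar\Gamma$ acts faithfully on the $t$-line, so it is infinite cyclic or infinite dihedral. The volume of $M$ is $(1-\beta^2)^{-1/2}\,T|L|$.
\item $N|_L=\kappa q$, where $\kappa>0$ and $q$ is a primitive integral binary quadratic form with non-square discriminant $D=|L|^2/\kappa^2$.
\end{enumerate}
\begin{proof}
The group $\bar\Gamma$ contains some $A_0=\diag(e^c,e^{-c})$ with $c>0$. A non-zero vector of $L$ lying on an axis would have iterates tending to $0$, which is impossible. If $\diag(1,-1)$ preserved $L$, then $L$ would contain $(2x,0)$ whenever it contained $(x,y)$. This proves i).

An isometry with linear part $-I$ has a fixed point, so $-I\notin\bar\Gamma$. Together with i) this gives ii).

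For $v\in L$ the number $\det(v,A_0v)=(e^{-c}-e^c)N(v)$ is an integer multiple of $|L|$, so $N|_L$ is proportional to an integral form. In a basis $v_1,v_2$ of $L$, the discriminant of $N$ is $\det(v_1,v_2)^2$. Finally, $D$ is not a square by i).
\end{proof}
\end{lem}

Suppose that $\bar\Gamma$ is cyclic, with generator $A=\diag(\pm e^T,\pm e^{-T})$. Since $I-A$ is invertible, $\Gamma$ is conjugate by a translation to $L\rtimes\langle A\rangle$. Thus $M$ is isometric to the torus bundle
$$M_{L,A}=(L\rtimes\langle A\rangle)\backslash X_\beta .$$
It is orientable exactly when $\det A=1$. The case $\det A=-1$ can only occur for $\beta=0$.

Suppose instead that $\bar\Gamma$ is dihedral, so that $M$ is a semi-bundle. Then $\bar\Gamma$ is generated by two involutions $\sigma_1,\sigma_2$ which fix the two ends of a fundamental interval. Each is a linear reflection of $\R^2$ preserving $N$. Let $e_i$ and $f_i$ generate the sublattices of $L$ on which $\sigma_i$ acts by $+1$ and $-1$ respectively, and put
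$$n_i=\nu(e_i).$$
We call an isometry $\gamma$ a \textit{glide} if its linear part is an antidiagonal involution and the translation $\gamma^2$ is non-zero.

\begin{lem}\label{glides}
For a semi-bundle we have $L=\Z e_i\oplus\Z f_i$. If $\gamma\in\Gamma$ has linear part $\sigma_i$, then $\gamma^2=ke_i$ with $k$ odd, and $\langle\gamma\rangle$ has index $|k|$ in the centraliser of $\gamma$ in $\Gamma$. The conjugacy classes of glides in $\Gamma$ correspond two-to-one to the pairs $(i,k)$ with $i\in\{1,2\}$ and $k$ an odd integer.
\begin{proof}
We drop the index $i$. The squares of the elements with linear part $\sigma$ form a coset of $(I+\sigma)L$ in $\Z e$. This coset does not contain $0$, because an affine involution has a fixed point. Since $(I+\sigma)L$ contains $2\Z e$, it must equal $2\Z e$, and the coset consists of the odd multiples of $e$. If $v\in L$ and $(I+\sigma)v=2je$, then $v-je\in\Z f$. Hence $L=\Z e\oplus\Z f$.

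Let $\gamma^2=ke$. An element commuting with $\gamma$ has linear part $I$ or $\sigma$, and the translations in $L$ commuting with $\gamma$ are those in $\Z e$. The centraliser is therefore $\langle\gamma,e\rangle$, which contains $\langle\gamma\rangle$ with index $|k|$.

The elements with linear part $\sigma$ and square $ke$ are the $(jf)\gamma$ with $j\in\Z$. Conjugating by $L$ changes $j$ by an arbitrary even integer, and conjugating by $\gamma$ changes its sign. So these elements form two classes. Finally, every reflection in $\bar\Gamma$ is conjugate to exactly one of $\sigma_1,\sigma_2$.
\end{proof}
\end{lem}

\begin{prop}\label{semi}
A semi-bundle $\Gamma\backslash X_\beta$ is determined up to isometry by $L$, $T$ and the multiset $\{n_1,n_2\}$.
\begin{proof}
Let $\Gamma'$ have the same data, numbered so that $n_i'=n_i$. As $\sigma_i$ preserves $N$, the form $N$ is diagonal in the basis $e_i,f_i$. Computing its discriminant gives
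\begin{equation}\label{disc}
N(e_i)N(f_i)=-\tfrac14|L|^2 ,
\end{equation}
and similarly for $\Gamma'$. The automorphism of $L$ sending $e_1',f_1'$ to $e_1,f_1$ therefore lies in $H$. Conjugating $\Gamma'$ by it, we may assume that $\sigma_1'=\sigma_1$.

The fixed points of $\sigma_2$ and $\sigma_2'$ on the $t$-line both lie at distance $T$ from that of $\sigma_1$. After conjugating $\Gamma'$ by $\sigma_1$ if necessary, they coincide. Then $\sigma_2'=\pm\sigma_2$ by Lemma \ref{structure} i). If $\sigma_2'=-\sigma_2$, then $e_2'=\pm f_2$, so $|N(f_2)|=|N(e_2)|$. By \eqref{disc} this gives $N(e_2+f_2)=0$, which is impossible. Hence $\sigma_2'=\sigma_2$.

Choose $\gamma_i\in\Gamma$ with linear part $\sigma_i$ and $\gamma_i^2=e_i$. On $\R^2$, the map $\gamma_i$ preserves a line parallel to $e_i$. These two lines meet, since $s(e_1)\ne s(e_2)$. After translating their intersection to the origin, $\gamma_i$ acts by $z\mapsto\sigma_iz+e_i/2$. The same applies to $\Gamma'$, and each group is generated by $L$ and these two elements.
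\end{proof}
\end{prop}

\section{Isospectral torus bundles}\label{sec bundles}

In this section we compare $M_{L,A}$ with $M_{L,-A}$. Both are quotients of $\hat M=L\backslash X_\beta$. Let $L^*$ be the set of $\mu=(\xi,\eta)$ with $\mu\cdot L\subset2\pi\Z$. Every $p$-form on $\hat M$ has a Fourier expansion
$$\alpha=\sum_{\mu\in L^*}\alpha_\mu e^{i\mu\cdot z},$$
where the forms $\alpha_\mu$ are invariant under $\R^2$. Let $\mathcal H^p_\mu$ be the space of $L^2$ $p$-forms on $\hat M$ with the single frequency $\mu$. Let $\mathcal K^p_A$ be the space of $L^2$ $p$-forms on $M_{L,A}$ whose lifts are invariant under $\R^2$. The following is the orbit decomposition of \cite{BDV,Hol}, written for forms.

\begin{prop}\label{decomp}
Let $\mathcal R=\{\mu\in L^*\setminus\{0\}\mid 0\le s(\mu)<T\}$. There is a unitary isomorphism
$$L^2\Omega^p(M_{L,A})\cong\mathcal K^p_A\oplus\widehat{\bigoplus_{\mu\in\mathcal R}}\,\mathcal H^p_\mu$$
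under which the Hodge Laplacian preserves each summand, and acts on $\mathcal H^p_\mu$ as the Hodge Laplacian of $\hat M$.
\begin{proof}
The lattice $L^*$ is invariant under $A$, so it has no non-zero vector on the axes. Since $s(A\mu)=s(\mu)+T$, every non-zero orbit is infinite and meets $\mathcal R$ exactly once.

Pulling back by $A$ maps $\mathcal H^p_\mu$ isometrically to $\mathcal H^p_{A\mu}$ and shifts $t$ by $T$. An $A$-invariant form is therefore determined by $\alpha_0$ and the components with $\mu\in\mathcal R$, and these last components can be chosen freely. The squared norms over $0\le t\le T$ of the components in the orbit of $\mu$ add up to the squared norm of $\alpha_\mu e^{i\mu\cdot z}$ over $\hat M$. This gives the unitary isomorphism.

A smooth compactly supported element of $\mathcal H^p_\mu$ corresponds to the locally finite sum of its translates under $\langle A\rangle$, so the two Laplacians agree on such elements. They form a core for the Laplacian on $\mathcal H^p_\mu$, because $\hat M$ is complete.
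\end{proof}
\end{prop}

\begin{thm}\label{twins}
The torus bundles $M_{L,A}$ and $M_{L,-A}$ are isospectral. Moreover:
\begin{enumerate}[label=\roman*)]
\item If $\det A=1$, they are neither homeomorphic nor isospectral on 1-forms.
\item If $\det A=-1$, they are isospectral on $p$-forms for every $p$. They are isometric if $A$ is conjugate to $-A^{-1}$ in $GL(L)$, and otherwise they are not homeomorphic.
\end{enumerate}
\begin{proof}
The set $\mathcal R$ and the spaces $\mathcal H^p_\mu$ are the same for $A$ and $-A$. All eigenvalues have finite multiplicity, so the two manifolds are isospectral on $p$-forms exactly when $\mathcal K^p_A$ and $\mathcal K^p_{-A}$ have the same spectrum. For $p=0$ both spaces are $L^2(\R/T\Z)$, with the operator $-\partial_t^2$. This proves the first statement.

The lattice $L$ is the largest nilpotent normal subgroup of $L\rtimes\langle\pm A\rangle$. So if the two manifolds are homeomorphic, then $A$ is conjugate in $GL(L)$ to $-A$ or to $-A^{-1}$. As $\operatorname{tr}A\neq0$, the first is never possible, and the second is impossible when $\det A=1$.

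To finish i) we may assume that $A$ has positive entries. Put $\theta^1=e^{-t}dx$ and $\theta^2=e^tdy$. These are unit covectors with inner product $\beta$. For $\alpha=u_0(t)\,dt+u_1(t)\theta^1+u_2(t)\theta^2$ we have
$$d^*\alpha=-u_0',\qquad d\alpha=dt\wedge\big((u_1'-u_1)\theta^1+(u_2'+u_2)\theta^2\big).$$
Thus $u_0$ decouples, and it is $T$-periodic on both manifolds. The pair $(u_1,u_2)$ is periodic for $A$ and antiperiodic for $-A$. On pairs with frequency $\omega$ the Laplacian is the matrix $G^{-1}C^*GC$, where
$$G=\begin{pmatrix}1&\beta\\ \beta&1\end{pmatrix},\qquad C=\begin{pmatrix}i\omega-1&0\\0&i\omega+1\end{pmatrix}.$$
With $r=\beta/\sqrt{1-\beta^2}$, this matrix has trace $2(1+\omega^2)+4r^2$ and determinant $(1+\omega^2)^2$. Its eigenvalues are therefore $(\sqrt{1+\omega^2+r^2}\pm r)^2$. The smallest possible value occurs only for $\omega=0$, and this frequency is available only in the periodic case.

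In case ii) we have $\beta=0$. The element $S(x,y)=(y,x)$ of $H$ normalises $\R^2$ and satisfies $SAS^{-1}=(-A)^{-1}$. It need not preserve $L$, but as an isometry of $X_\beta$ it carries $\mathcal K^p_A$ to $\mathcal K^p_{-A}$ and commutes with the Laplacian. This proves isospectrality for all $p$. Finally, suppose $B\in GL(L)$ conjugates $A$ to $-A^{-1}$. Then $B$ exchanges the two axes and has determinant $\pm1$. So $B$ lies in $H$ and induces an isometry between the two manifolds.
\end{proof}
\end{thm}

\begin{ex}
Any hyperbolic matrix in $GL_2(\Z)$ gives a pair $(L,A)$ when written in a basis of eigenvectors. For $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ we obtain isospectral manifolds with first homology groups $\Z$ and $\Z\oplus\Z/5$.

For non-orientable examples, take distinct positive integers $a,b,c$ and let
$$A=\begin{pmatrix}0&1\\1&a\end{pmatrix}\begin{pmatrix}0&1\\1&b\end{pmatrix}\begin{pmatrix}0&1\\1&c\end{pmatrix}.$$
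Then $\det A=-1$, so $-A^{-1}$ is the adjugate of $A$, which is conjugate in $GL_2(\Z)$ to the transpose of $A$. As M\"obius transformations, $A$ and its transpose have attracting fixed points with continued fractions $[0;\overline{a,b,c}]$ and $[0;\overline{c,b,a}]$. These have no common tail, so by Serret's theorem they are inequivalent under $GL_2(\Z)$. Hence $M_{L,A}$ and $M_{L,-A}$ are isospectral on forms of every degree but are not homeomorphic.
\end{ex}

\section{Closed geodesics}\label{sec geod}

In this section we show that most lengths of closed geodesics come from two explicit families, and that these families satisfy the hypothesis of the wave trace formula. The integration of the geodesic flow is known. See Grayson \cite{Gra}, Coiculescu and Schwartz \cite{CS} and Troyanov \cite{Tro} for $\beta=0$, and \cite{BDV} for general $\beta$. We derive the formulae that we need.

\subsection{The geodesic flow}

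Let $\varphi_l$ be the geodesic flow on the unit cotangent bundle of $X_\beta$. By \eqref{metric}, the momentum $\mu=(\xi,\eta)$ is constant and
$$\dot x=e^{2t}\xi+\beta\eta,\qquad\dot y=e^{-2t}\eta+\beta\xi,\qquad\dot t=\tau,\qquad\dot\tau=e^{-2t}\eta^2-e^{2t}\xi^2 .$$
When $\xi\eta\neq0$ we put
$$\epsilon=\operatorname{sign}(\xi\eta),\qquad b=\epsilon\beta,\qquad h=\frac1{2|\xi\eta|}-b,\qquad\tilde t=t+s(\mu).$$
The unit speed condition then reads $(h+b)\tau^2=h-\cosh2\tilde t$, so $h\ge1$.

If $h=1$ then $t$ is constant, and we call the geodesic \textit{horizontal}. If $h>1$ we call it \textit{oscillating}. In that case $(\tilde t,\tau)$ travels around a smooth oval with some period $P$, and half a period takes $(\tilde t,\tau)$ to $(-\tilde t,-\tau)$. We have $\dot x=\epsilon\eta(e^{2\tilde t}+b)$ and $\dot y=\epsilon\xi(e^{-2\tilde t}+b)$, so over one period $z$ is translated by
\begin{equation}\label{V}
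V(\mu)=\epsilon\sqrt{h+b}\;W\cdot(\eta,\xi),\qquad\text{where}\quad W=\oint\frac{\cosh2\tilde t+b}{\sqrt{h-\cosh2\tilde t}}\,|d\tilde t|>0 .
\end{equation}
In particular $N(V(\mu))=\epsilon W^2/2$. Substituting $\sinh\tilde t=\sqrt{(h-1)/2}\,\sin\phi$ and writing $Q=\sqrt{2+(h-1)\sin^2\phi}$, we find
\begin{equation}\label{PW}
P=\int_0^{2\pi}\frac{\sqrt{h+b}}{Q}\,d\phi,\qquad W=\int_0^{2\pi}\Big(Q-\frac{1-b}{Q}\Big)d\phi .
\end{equation}
Since $|b|<1$, both $\partial W/\partial h$ and $\partial P/\partial h$ are positive. For $P$ this follows from
$$\frac{\partial}{\partial h}\,\frac{h+b}{Q^2}=\frac{2-(1+b)\sin^2\phi}{Q^4}>0 .$$
Hence $P\ge\pi\sqrt{2(1-\beta)}$, and we can write
$$P=\ell\big(\nu(V(\mu))\big)$$
for a function $\ell(n)$ which, for each sign of $n$, is strictly increasing in $|n|$.

\begin{lem}\label{asymp}
For $b=\pm\beta$, regard $F_b=W^2/2$ as a function of $u=e^{P/2}$. As $u\to\infty$ we have
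$$F_b(u)=u+4b\log u+O(u^{-1}\log^2u),$$
and this expansion may be differentiated term by term. In particular, $\ell(n)$ is defined for all large values $n$ of $\nu$, and $\ell(n)=2\log|n|+o(1)$. If $\beta\ne0$ and $a\in\{1,\frac12\}$, then the curve $u\mapsto(F_\beta(u)^a,F_{-\beta}(u)^a)$ has strictly monotone slope for large $u$.
\begin{proof}
Put $\delta=1/(h+1)$ and $\Lambda=\log(8/\delta)$. Let $K$ and $E$ be the complete elliptic integrals with modulus $\sqrt{1-2\delta}$. Then \eqref{PW} becomes
$$P=4\sqrt{1-(1-b)\delta}\;K,\qquad W=4\delta^{-1/2}\big(E-(1-b)\delta K\big).$$
By \cite[\S19.12]{DLMF}, both $K$ and $E$ have the form $g_1(\delta)\Lambda+g_2(\delta)$ with $g_1,g_2$ analytic at $0$, and
$$K=\tfrac12\Lambda+\tfrac14\delta(\Lambda-2)+O(\delta^2\Lambda),\qquad E=1+\tfrac12\delta(\Lambda-1)+O(\delta^2\Lambda).$$
It follows that $P=2\Lambda+\delta(b\Lambda-2)+O(\delta^2\Lambda)$, and that
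$$u=\frac8\delta+4b\Lambda-8+O(\delta\Lambda^2),\qquad F_b=\frac8\delta+8b\Lambda-8+O(\delta\Lambda^2).$$
Subtracting gives the expansion. Because of the form of $K$ and $E$, each remainder obeys the same bound after any number of applications of $\delta\partial_\delta$. The same is then true for $u\partial_u$, and this justifies differentiating.

The slope of the curve is
$$\frac{(F_{-\beta}^a)'}{(F_{\beta}^a)'}=1-8\beta\,\frac{1+(a-1)\log u}{u}+O(u^{-2}\log^2u).$$
Its derivative is asymptotic to $8\beta u^{-2}$ when $a=1$, and to $-4\beta u^{-2}\log u$ when $a=\frac12$.
\end{proof}
\end{lem}

\subsection{Principal geodesics}

A closed geodesic of length $l$ on $M=\Gamma\backslash X_\beta$, not necessarily primitive, lifts to a unit covector $\zeta$ with $\varphi_l(\zeta)=\gamma\zeta$ for some $\gamma\in\Gamma$.

\begin{defn}
A closed geodesic is principal if it is oscillating and one of the following holds:
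\begin{enumerate}[label=\roman*)]
\item $\gamma$ is the translation $V(\mu)$, so that $l=\ell(\nu(\gamma))$;
\item $\gamma$ is a glide with $\gamma^2=V(\mu)$, so that $l=\frac12\ell(\nu(\gamma^2))$.
\end{enumerate}
We write $\mathcal B(M)$ for the set of lengths of the closed geodesics which are not principal.
\end{defn}

\begin{prop}\label{bad}
The set $\mathcal B(M)\cap[0,R]$ has $O(e^{R/3})$ elements.
\begin{proof}
Let $\varphi_l(\zeta)=\gamma\zeta$ with $l\le R$. If $\mu=0$, then $\tau=\pm1$ is constant and $l\in T\Z$.

If $\mu\ne0$, then the linear part of $\gamma$ fixes $\mu$, so it is the identity or a reflection. Thus $\gamma^2\in L$, and $\tau$ is periodic along the geodesic. This forces $\xi\eta\neq0$, since otherwise $\dot\tau$ would never vanish.

For a horizontal geodesic $\dot z=\epsilon(1+b)(\eta,\xi)$, which gives $|N(\gamma^2)|=2(1+b)l^2$. As $N(\gamma^2)\in\kappa\Z$, there are $O(R^2)$ such lengths.

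For an oscillating geodesic we have $2l=jP$ and $\gamma^2=jV(\mu)$ for a positive integer $j$. Since $P$ is bounded below, $j=O(R)$. The isometry $\gamma$ preserves the oval belonging to $\mu$. A translation acts on this oval trivially, and a glide acts by $(\tilde t,\tau)\mapsto(-\tilde t,-\tau)$. So $j$ is even for a translation and odd for a glide, and the principal cases are $j=2$ and $j=1$. In general,
$$l=\tfrac j2\,\ell\big(\nu(\gamma^2)/j^2\big),\qquad\text{and so}\qquad|\nu(\gamma^2)|=O(j^2e^{R/j})$$
by Lemma \ref{asymp}. For even $j\ge4$ we use $\nu(\gamma^2)\in\kappa\Z$, and obtain $O(R^3e^{R/4})$ lengths in total. For odd $j\ge3$, Lemma \ref{glides} gives $\nu(\gamma^2)=k^2n_i$, and we obtain $O(R^2e^{R/6})$ lengths in total.
\end{proof}
\end{prop}

There are also only finitely many principal lengths in $[0,R]$, so the set of all lengths is discrete. Recall that a submanifold of fixed points of a diffeomorphism $\Phi$ is \textit{clean} if at each of its points the tangent space is the whole of $\ker(d\Phi-I)$.

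\begin{prop}\label{clean}
Let $l>0$ with $l\notin\mathcal B(M)$. Then the fixed set of $\varphi_l$ on $S^*M$ is clean. It has one component of dimension 3 for each conjugacy class of translations $\gamma\in\Gamma$ with $\ell(\nu(\gamma))=l$. It has one component of dimension 2 for each conjugacy class of glides $\gamma\in\Gamma$ with $\ell(\nu(\gamma^2))=2l$. There are no other components.
\begin{proof}
Let $v\in\R^2$ be such that $\ell(\nu(v))$ is defined. The value $N(v)$ determines $\epsilon$ and $h$, so by \eqref{V} there is exactly one $\mu$ with $V(\mu)=v$. Let $Y_v\cong S^1\times\R^2$ be the set of unit covectors with this momentum. It is fixed pointwise by $\Phi=v^{-1}\varphi_{\ell(\nu(v))}$.

Near $Y_v$, the map $\Phi$ is the flow for time $\ell(\nu(v))-P(\mu)$ followed by the translation $V(\mu)-v$. If $\Xi$ denotes the generator of the flow, then for a vector $Z$ based at a point of $Y_v$ we get
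$$d\Phi(Z)-Z=dV(Z)-dP(Z)\,\Xi .$$
The vector $\Xi$ has a non-zero component in the $(t,\tau)$-plane, whereas the translation vector $dV(Z)$ has none. So if $d\Phi(Z)=Z$, then $dP(Z)=0$ and $dV(Z)=0$. The first equation gives $dh(Z)=0$, because $\partial P/\partial h>0$. The second then gives $d\mu(Z)=0$, by \eqref{V}. Hence $Z$ is tangent to $Y_v$, and $Y_v$ is clean.

Now let $\gamma$ be a glide with $\gamma^2=v$, and put $\Psi=\gamma^{-1}\varphi_{\ell(\nu(v))/2}$, so that $\Psi^2=\Phi$. As $\gamma$ commutes with $v$, it preserves $Y_v$, and $\Psi$ restricts to an involution of $Y_v$. This involution is trivial on the oval. On each plane $\{\mathrm{pt}\}\times\R^2$ it is affine, with a reflection as its linear part. Its fixed set $Y_\gamma$ therefore consists of one line in each plane, and is a connected surface. A vector fixed by $d\Psi$ is fixed by $d\Phi$, so it is tangent to $Y_v$. It is then tangent to $Y_\gamma$, because the fixed set of an involution is always clean.

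Since $l\notin\mathcal B(M)$, every closed geodesic of length $l$ is principal. The fixed set in $S^*M$ is thus the disjoint union, over the stated conjugacy classes, of the quotients of $Y_\gamma$ by the centraliser of $\gamma$ in $\Gamma$.
\end{proof}
\end{prop}

\section{Recovering a Sol manifold from its spectrum}\label{sec inverse}

In this section we extract two counting functions from the wave trace, and show that they determine the invariants of Section \ref{sec prelim}. We use three classical results.

\begin{enumerate}[label=(\Alph*)]
\item (Duistermaat and Guillemin \cite[Theorem 4.5]{DG}.) Let $M$ be a closed Riemannian manifold with Laplace eigenvalues $\lambda_j$ and with a discrete set of lengths of closed geodesics. Let $l>0$ be such that the fixed set of $\varphi_l$ on $S^*M$ is clean, and possibly empty. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $l$ and be supported sufficiently close to $l$. Then as $\rho\to+\infty$,
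\begin{equation}\label{trace}
e^{-i\rho l}\sum_j\hat\chi\big(\sqrt{\lambda_j}-\rho\big)\sim\sum_Y\rho^{(\dim Y-1)/2}\sum_{k\ge0}a_k(Y)\rho^{-k},
\end{equation}
where $Y$ runs over the components of the fixed set. The leading coefficient is
$$a_0(Y)=C_{\dim Y}\,i^{-\operatorname{ind}Y}\int_Ydm_Y .$$
Here $C_{\dim Y}$ is a non-zero universal constant, $\operatorname{ind}Y$ is the Morse index of the closed geodesics in $Y$, and $dm_Y$ is a positive density defined pointwise by $d\varphi_l$ and the symplectic structure.

\item (Jarn\'ik \cite{Jar}.) A strictly convex plane arc of length $O(U)$ contains $O(U^{2/3})$ points of any fixed lattice.

\item (Weber \cite{Web}. This is also a case of Chebotarev's density theorem.) The primes $p$ represented by a primitive indefinite integral binary quadratic form of non-square discriminant satisfy $\sum1/p=\infty$.
\end{enumerate}

Components of odd and of even dimension contribute different powers of $\rho$ to \eqref{trace}, so they cannot cancel one another. This observation is also used by Sutton \cite{Sut}.

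\subsection{Two counting functions}

For $M=\Gamma\backslash X_\beta$ and $n\ne0$ we define
$$w(n)=|L|\sum_{\substack{v\in\bar\Gamma\backslash L\\ \nu(v)=n}}\frac1{|\operatorname{Stab}_{\bar\Gamma}(v)|},\qquad\qquad
g(n)=\sum_{\substack{i\in\{1,2\},\ k>0\text{ odd}\\ k^2n_i=n}}\frac1k ,$$
where $g=0$ if $M$ is a torus bundle.

\begin{lem}\label{mean}
The function $w$ is supported on $\kappa\Z$ and satisfies
$$\sum_{0<|n|\le U}w(n)=4TU+O(\sqrt U),\qquad w(n)=O(|n|^{\varepsilon})\quad\text{for every }\varepsilon>0 .$$
\begin{proof}
Let $J$ be a fundamental interval for $\bar\Gamma$ on the $t$-line. By Lemma \ref{structure} ii), the union of four sectors $\{s(z)\in J\}$ is a fundamental domain for $\bar\Gamma$ on the complement of the axes. In each quadrant $dx\,dy=d|N|\,ds$, so the part of this domain with $|N|\le U$ has area $4TU$. It is the dilate by $\sqrt U$ of a fixed bounded region with piecewise smooth boundary. Counting the points of $L$ in it gives the first formula.

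After rescaling the two coordinates, $L$ becomes a sublattice of the ring of integers of $\mathbb Q(\sqrt D)$ in its standard embedding, and $N$ becomes a multiple of the norm. The number of ideals of norm $m$ is at most the number of divisors of $m$. Each ideal has a bounded number of generators $z$ with $s(z)$ in a given bounded interval. This gives the second formula.
\end{proof}
\end{lem}

We call a set of integers \textit{thin} if it has $O(U^{2/3})$ elements in $[-U,U]$. The sum of $1/|m|$ over the non-zero elements of a thin set converges.

\begin{prop}\label{audible}
Let $M$ and $M'$ be isospectral closed quotients of $X_\beta$, and let primes denote the invariants of $M'$.
\begin{enumerate}[label=\roman*)]
\item If $c\in\{\kappa,\kappa'\}$, then $w(cm)=w'(cm)$ for all integers $m$ outside a thin set.
\item If $c$ is one of the numbers $n_i$ or $n_i'$, then $g(ck^2)=g'(ck^2)$ for all integers $k$ outside a thin set.
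\end{enumerate}
\begin{proof}
Put $\mathcal B=\mathcal B(M)\cup\mathcal B(M')$. When $\beta=0$ all four functions vanish at negative arguments, and we consider only positive ones.

\textit{Step 1: discarding coincidences.} In case i) let $n=cm$ and $l=\ell(n)$. In case ii) let $n=ck^2$ and $l=\frac12\ell(n)$. We discard the finitely many integers for which $l$ is undefined. If $|m|$ or $|k|$ is at most $U$, then $l\le2\log U+O(1)$ by Lemma \ref{asymp}. Each value of $l$ comes from at most two integers. So by Proposition \ref{bad}, the integers with $l\in\mathcal B$ form a thin set, and we discard them.

We also discard the integers for which $\ell(n)=\ell(\tilde n)$ for some $\tilde n\neq n$ of the following kind. In case i), $\tilde n$ is a value of $\nu$ on $L$ or $L'$. In case ii), $\tilde n=\nu(\gamma^2)$ for a glide $\gamma$ in $\Gamma$ or $\Gamma'$. By the monotonicity of $\ell$, such a coincidence requires that $\beta\neq0$ and that $n$ and $\tilde n$ have opposite signs. Take $a=1$ in case i) and $a=\frac12$ in case ii). Up to the order of its coordinates, the point $(|n|^a,|\tilde n|^a)$ then lies on the curve of Lemma \ref{asymp}. It also lies in one of finitely many rectangular lattices, and its coordinates are $O(U)$. By (B), these integers form a thin set as well.

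For each remaining integer, Proposition \ref{clean} shows that \eqref{trace} applies at $l$ to both manifolds. In case i), the coefficient of $\rho$ is the sum of $a_0(Y)$ over the classes of translations $v$ with $\nu(v)=n$. In case ii), the coefficient of $\rho^{1/2}$ is the sum of $a_0(Y)$ over the classes of glides $\gamma$ with $\nu(\gamma^2)=n$.

\textit{Step 2: evaluating the coefficients.} The Morse index, and the lift to $Y_\gamma$ of the density $dm_Y$, are defined in terms of $X_\beta$ and $\gamma$ alone. They are therefore preserved when $\gamma$ is conjugated by any isometry of $X_\beta$.

All translations $v$ with $\nu(v)=n$ are conjugate under $H$, which preserves area. The density on $Y_v\cong S^1\times\R^2$ is invariant under $\R^2$. So its mass per unit area of $\R^2$ is a positive number depending only on $\beta$ and $n$. The centraliser of $v$ in $\Gamma$ acts freely on $Y_v$, and contains $L$ with index $|\operatorname{Stab}_{\bar\Gamma}(v)|$. In case i), the coefficient of $\rho$ is therefore $c_1(\beta,n)\,w(n)$ with $c_1(\beta,n)\ne0$.

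The linear part of a glide $\gamma$ is the unique antidiagonal involution fixing the vector $\gamma^2$. So $\gamma$ is determined by $\gamma^2$ up to conjugation by a translation. Hence all glides with $\nu(\gamma^2)=n$ are conjugate in $\Isom(X_\beta)$, and the mass of $\langle\gamma\rangle\backslash Y_\gamma$ depends only on $\beta$ and $n$. By Lemma \ref{glides}, each term $1/k$ of $g(n)$ corresponds to four conjugacy classes, and for each of them $\langle\gamma\rangle$ has index $k$ in the centraliser. In case ii), the coefficient of $\rho^{1/2}$ is therefore $c_2(\beta,n)\,g(n)$ with $c_2(\beta,n)\neq0$.

The left side of \eqref{trace} is the same for $M$ and $M'$, and both statements follow.
\end{proof}
\end{prop}

\subsection{The classification}

\begin{thm}\label{main}
Two Sol manifolds are isospectral if and only if they are isometric, or they are isometric to torus bundles $M_{L,A}$ and $M_{L,-A}$ defined using the same left-invariant metric on $\Sol$.
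\begin{proof}
One direction is Theorem \ref{twins}. Conversely, let $M$ and $M'$ be isospectral Sol manifolds. They are locally isometric by \cite[Theorem 1.1(4)]{LSS}. After a common rescaling, we may therefore write $M=\Gamma\backslash X_\beta$ and $M'=\Gamma'\backslash X_\beta$.

\textit{Step 1: $T=T'$ and $|L|=|L'|$.} By Proposition \ref{audible} i) and the second formula of Lemma \ref{mean},
$$\sum_{0<|n|\le U}|w(n)-w'(n)|=O(U^{2/3+\varepsilon}).$$
The first formula of that lemma now gives $T=T'$. Isospectral manifolds have the same volume, so $|L|=|L'|$ by Lemma \ref{structure} ii).

\textit{Step 2: the lattices agree.} By (C), the primes represented by $q$ do not form a thin set. So there are infinitely many such primes $p$ with $w'(\kappa p)=w(\kappa p)>0$. For each of them $\kappa p\in\kappa'\Z$, and taking two of them gives $\kappa\in\kappa'\Z$. By symmetry $\kappa=\kappa'$. Hence $q$ and $q'$ have the same discriminant $D$, by Lemma \ref{structure} iii).

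Fix one of these primes $p>2$. It is represented by $q$ and by $\pm q'$, where the minus sign can only be needed if $\beta=0$. A vector representing a prime is primitive. In suitable bases the two forms are therefore
$$pX^2+b_1XY+c_1Y^2\qquad\text{and}\qquad pX^2+b_2XY+c_2Y^2 .$$
From $b_1^2\equiv D\equiv b_2^2\pmod{4p}$ we get $b_1\equiv\pm b_2\pmod{2p}$. A substitution $(X,Y)\mapsto(X+jY,\pm Y)$ then takes one form to the other. This gives a linear map of $\R^2$ which carries $L'$ to $L$ and preserves $\nu$, \textit{i.e.} an element of $H$. Conjugating $\Gamma'$ by it, we may assume that $L'=L$.

\textit{Step 3: the glides agree.} Let $\mathcal N$ be the multiset $\{n_1,n_2\}$ if $M$ is a semi-bundle, and let it be empty if $M$ is a torus bundle. Define $\mathcal N'$ in the same way. Suppose that $\mathcal N\ne\mathcal N'$. Among the numbers whose multiplicities in $\mathcal N$ and $\mathcal N'$ differ, choose $c$ with $|c|$ minimal. In $g(c)-g'(c)$ the terms with $k>1$ cancel, by minimality, and the terms with $k=1$ do not. So $g(c)\neq g'(c)$.

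Let $p$ be a large prime. If $k^2n=p^2c$ with $n$ in $\mathcal N$ or $\mathcal N'$, then $k/p=\sqrt{c/n}$ is one of finitely many fixed rational numbers, and so $p$ divides $k$. It follows that
$$g(cp^2)=g(c)/p\neq g'(c)/p=g'(cp^2)$$
for all large primes $p$. The primes are not thin, so this contradicts Proposition \ref{audible} ii). Hence $\mathcal N=\mathcal N'$.

\textit{Step 4: conclusion.} By Step 3, either both manifolds are semi-bundles or both are torus bundles. In the first case they are isometric, by Proposition \ref{semi}. In the second case they are $M_{L,A}$ and $M_{L,A'}$, where $A$ and $A'$ both have the form $\diag(\pm e^T,\pm e^{-T})$. Then $A'A^{-1}=\diag(\pm1,\pm1)$ preserves $L$, so $A'=\pm A$ by Lemma \ref{structure} i).
\end{proof}
\end{thm}

\begin{cor}
Within the class of Sol manifolds the following hold.
\begin{enumerate}[label=\roman*)]
\item At most two isometry classes share a spectrum.
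\item The spectrum determines orientability.
\item A semi-bundle is determined up to isometry by its spectrum.
\item An orientable Sol manifold is determined up to isometry by its spectra on functions and on 1-forms.
\end{enumerate}
\begin{proof}
Steps 1--4 above show that any Sol manifold isospectral to $M_{L,A}$ is isometric to $M_{L,A}$ or to $M_{L,-A}$, and that any Sol manifold isospectral to a semi-bundle is isometric to it. This gives i) and iii). It also gives ii), since $\det(-A)=\det A$. Part iv) then follows from Theorem \ref{twins} i).
\end{proof}
\end{cor}

\end{document}
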